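\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rel}[1]{\llbracket #1\rrbracket}
\newcommand{\all}{\Sigma^{\mathsf{all}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Graded Words Characterize Rational Languages on Scattered Linear Orderings, and Universality on All Linear Orderings Is Independent of ZFC}
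\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automata on linear orderings read words whose positions form an arbitrary linear ordering. Braipson and Clara recently stated that, on scattered orderings of any cardinality, the language of such an automaton is determined by its constructible words, which are built with concatenation and with the powers $\pm\omega$ and $\pm\omega_1$. We show that this statement is false: words of cardinality at least $\aleph_n$ are needed for every finite $n$. We then prove the statement for a larger class of words with finite notations, which we call graded words. They all have cardinality below $\aleph_\omega$, and this is optimal. The proof bounds the nesting depth of the notations by a polynomial. It follows that inclusion and equivalence of automata on scattered orderings of arbitrary cardinality are decidable, and PSPACE-complete. Finally, we show that ZFC cannot provide such an algorithm for unrestricted linear orderings: there is an automaton over two letters whose universality is independent of ZFC.
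\end{abstract}

\section{Introduction}

The automata of Bruyère and Carton~\cite{BC07} extend finite automata with limit transitions, which let them read words indexed by any linear ordering. These words form a proper class, so it is not obvious how two automata can be compared. For $\omega$-words it suffices to compare them on ultimately periodic words~\cite{Buc62}. One would like a similar family of test words, and an algorithm, for more general orderings.

The countable case is well understood. Rispal and Carton proved closure under complementation on countable scattered orderings~\cite{RC05}. Inclusion is decidable on these orderings~\cite{BCS09}, and even on all countable orderings~\cite{BBCR10}. Without countability, emptiness on scattered orderings is still decidable~\cite{Car02}, but complementation fails already on ordinals~\cite{Woj84}. A translation into monadic second-order logic does not settle the matter either. The monadic theory of $\omega_2$ depends on set-theoretic assumptions~\cite{GMS83}, and that of the real line is undecidable~\cite{She75,GS82}.

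The closest work to ours is that of Braipson and Clara~\cite{BrCl26}. They call a word \emph{constructible} if it is obtained from the letters and the empty word by concatenation and by the powers $\omega$, $-\omega$, $\omega_1$ and $-\omega_1$. Their main theorem states that two automata accepting the same constructible words accept the same scattered words. They ask whether equivalence is decidable on scattered orderings, and whether the characterization extends to all linear orderings.

We first show that their theorem does not hold as stated, and that it cannot be repaired with words of cardinality at most $\aleph_n$ for a fixed $n$ (Theorem~\ref{thm:lower}). The reason is that an automaton can guess a closed unbounded set of positions. We then introduce products of length $\omega_n$ in which each factor is chosen according to the cofinality of its index. The resulting \emph{graded words} do characterize rational languages of scattered words (Theorem~\ref{thm:main}). Our proof is quantitative, and answers the first question: equivalence on scattered orderings is PSPACE-complete (Theorem~\ref{thm:pspace}). As for the second question, we construct an automaton whose universality on all linear orderings can be neither proved nor refuted in ZFC (Theorem~\ref{thm:indep}). No large cardinal is needed. Hence no effective family of test words can be proved in ZFC to work for all linear orderings.

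Several ingredients are classical. The relevance of closed unbounded sets to automata goes back to Büchi's work on $\omega_1$~\cite{Buc73}. Like~\cite{Buc62,RC05,BrCl26}, we summarize a word by the paths that read it. We decompose scattered words by a condensation argument in the style of~\cite{LL66,She75} and by Shelah's additive Ramsey theorem. The polynomial bound uses a theorem of Jecker on Boolean matrices~\cite{Jec21}. The independence proof adapts Bernstein's diagonalization, the construction of Kurepa trees from $\diamondsuit^+$, and Silver's argument on branches added by countably closed forcing (see~\cite{Kun80} for the last two). Independence results for stronger machines, such as one-counter and two-tape Büchi automata, are due to Finkel~\cite{Fin11}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:graded} defines graded words and gives the counterexamples. Section~\ref{sec:types} studies how automata read long products, and Section~\ref{sec:main} derives the characterization and the algorithm. Section~\ref{sec:all} deals with arbitrary linear orderings.

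\section{Preliminary Notions}\label{sec:prelim}

We work in ZFC.

\subsection{Orderings, Cuts and Words}

A linear ordering is \emph{dense} if there is an element between any two distinct elements, and \emph{scattered} if it has no infinite dense subordering. The reverse of $J$ is written $-J$. A \emph{cut} of $J$ splits it into an initial segment and the complementary final segment. The cuts form a complete linear ordering $\widehat J$ with a first and a last element. If $J$ is scattered, then so is $\widehat J$~\cite{BC07}.

A \emph{word} is a map $w:J\to\Sigma$ from a linear ordering of \emph{positions} to a finite alphabet, considered up to isomorphism. Its cardinality is that of $J$. It is a \emph{scattered word} or an \emph{ordinal word} if $J$ is scattered or well-ordered. We write $\prod_{i\in I}w_i$ for the concatenation of words along a linear ordering $I$, and $w[c:c']$ for the factor of $w$ between two cuts $c<c'$.

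\subsection{Closed Unbounded Sets}

Limit ordinals are non-zero, and $\omega_0=\omega$. A \emph{club} of a limit ordinal $\gamma$ is an unbounded subset of $\gamma$ that contains its accumulation points below $\gamma$. We use three standard facts about the cofinality $\cf\gamma$.
\begin{enumerate}
\item[(O1)] If $\cf\gamma>\omega_j$, where $j$ is finite, then every club of $\gamma$ has an element of cofinality $\omega_j$.
\item[(O2)] Some club of $\gamma$ consists of successor ordinals and of ordinals of cofinality less than $\cf\gamma$.
\item[(O3)] If $\cf\gamma>\omega$, then the common accumulation points below $\gamma$ of finitely many unbounded subsets of $\gamma$ form a club.
\end{enumerate}

\subsection{Automata on Linear Orderings}

An \emph{automaton} has a finite set of states, some of which are initial or final. It has \emph{successor transitions} $(p,a,q)$, \emph{left-limit transitions} $P\to q$ and \emph{right-limit transitions} $q\to P$. Here $p,q$ are states, $a$ is a letter, and $P$ is a set of states called a \emph{limit set}. As an input to an algorithm, an automaton is given with the list of its transitions.

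A \emph{path} on $w:J\to\Sigma$ is a map $\pi$ from $\widehat J$ to the states with the following properties.
\begin{itemize}
\item If $c$ and $c'$ are the cuts just before and just after a position $j$, then $(\pi(c),w(j),\pi(c'))$ is a transition.
\item If $c$ is not the first cut and has no predecessor, then $P\to\pi(c)$ is a transition. Here $P$, the \emph{left limit} of $\pi$ at $c$, is the set of states that occur at cuts below $c$ and arbitrarily close to $c$.
\item Symmetrically, if $c$ is not the last cut and has no successor, then $\pi(c)\to P$ is a transition, where $P$ is the right limit of $\pi$ at $c$.
\end{itemize}
The \emph{trace} of $\pi$ is the triple $(p,R,q)$ formed by its first state, the set of all its states, and its last state. The path is \emph{accepting} if $p$ is initial and $q$ is final. The class of words with an accepting path is the language of the automaton, and such languages are called \emph{rational}. They are closed under finite union, concatenation and $\omega$-power~\cite{BC06}. An automaton without right-limit transitions accepts only ordinal words, and one without any limit transitions accepts only finite words.

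\section{Graded Words}\label{sec:graded}

For an ordinal $\alpha<\omega_\omega$, let $g(\alpha)=0$ if $\alpha$ is zero or a successor, and let $g(\alpha)=j+1$ if $\cf\alpha=\omega_j$.

\begin{definition}
Let $n\ge0$ and let $v_0,\dots,v_n$ be non-empty words. Their \emph{forward} and \emph{backward products of grade $n$} are
\[
[v_0,\dots,v_n]=\prod_{\alpha\in\omega_n}v_{g(\alpha)}
\qquad\text{and}\qquad
[v_0,\dots,v_n]^-=\prod_{\alpha\in-\omega_n}v_{g(\alpha)}.
\]
A word is \emph{graded} if it is obtained from the letters and the empty word by finitely many concatenations and such products. It has \emph{grade at most $n$ and depth at most $d$} if it has a notation in which these products have grade at most $n$ and are nested at most $d$ deep.
\end{definition}

Graded words are scattered, and a word of grade at most $n$ has cardinality at most $\aleph_n$. Since $[v]=v^\omega$ and $[v,v]=v^{\omega_1}$, constructible words have grade at most $1$. The case $n=2$ of the next theorem therefore contradicts the main theorem of~\cite{BrCl26}.

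\begin{theorem}\label{thm:lower}
For every $n\ge1$ there are two automata over a two-letter alphabet, accepting only ordinal words, that have different languages but accept the same words of cardinality less than $\aleph_n$.
\end{theorem}

\begin{proof}
We first use the alphabet $\{a_0,\dots,a_{n+1}\}$. A \emph{fault} in an ordinal word is a position $\delta$ labeled $a_{j+1}$, with $0\le j\le n$, such that either
\begin{itemize}
\item $\delta$ is not a limit ordinal, or
\item $\delta$ is a limit ordinal, $j\ge1$, and some club of $\delta$ has no position labeled $a_j$.
\end{itemize}

A fault of the first kind is a letter other than $a_0$ that starts the word or immediately follows another letter, which an automaton can detect. For the second kind, fix $j\ge1$ and take the states $x,y,z,f$, with $x,y$ initial and $f$ final. Every letter leads from $y$ to both $x$ and $y$. Every letter except $a_j$ leads from $x$ to both $x$ and $y$. The letter $a_{j+1}$ leads from $z$ to $f$, and every letter leads from $f$ to $f$. The limit transitions are
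\[
\{y\}\to x,\quad \{y\}\to y,\quad \{f\}\to f,\quad\text{and}\quad P\to x,\quad P\to z\quad\text{for }P\in\{\{x\},\{x,y\}\}.
\]
An accepting path reads exactly one position $\delta$ from the state $z$. This position is a limit ordinal labeled $a_{j+1}$, and the positions read from $x$ form a club of $\delta$ that avoids $a_j$. Conversely, every such club defines an accepting path.

Hence there is an automaton $\B_n$ without right-limit transitions that accepts exactly the ordinal words that have a fault or do not contain $a_{n+1}$. We compare it with the one-state automaton that accepts all ordinal words.

In the word $[a_0,\dots,a_n]\,a_{n+1}$, the positions labeled $a_{j+1}$ are exactly those of cofinality $\omega_j$. By (O1) there is no fault, so $\B_n$ rejects this word.

Now let $w$ be any ordinal word rejected by $\B_n$. We show by induction on $j$ that each position $\delta$ labeled $a_{j+1}$ has cofinality at least $\omega_j$. For $j=0$, this holds because $\delta$ is a limit. Let $j\ge1$. If $\cf\delta\le\omega_{j-1}$, then by the induction hypothesis the club given by (O2) avoids $a_j$, so $\delta$ is a fault. This completes the induction. As $w$ contains $a_{n+1}$, its cardinality is at least $\aleph_n$.

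To obtain two letters, encode $a_j$ by $b^ja$. This encoding is injective on ordinal words and preserves infinite cardinalities. In both automata, replace each successor transition by a chain through fresh states that reads the code of its letter. Allow $P\to q$ whenever $P_0\to q$ was a transition, where $P_0$ is the set of old states in $P$. The new automata accept the encodings of the old languages.
\end{proof}

\begin{example}
The constructible words fail even as tests for words of length $\omega_1$. As above, an automaton can accept the words over $\{a,b\}$ of limit ordinal length that are constant on a club. A constructible word of limit ordinal length has the form $uv^\omega$ or $uv^{\omega_1}$. In the first case, it is constant on some cofinal $\omega$-sequence. In the second, it is constant on the starting positions of the copies of $v$. So all these words are accepted. The characteristic word of a stationary subset of $\omega_1$ with stationary complement is rejected.
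\end{example}

\begin{remark}
The gap in~\cite{BrCl26} is in Case~2 of the induction in its Section~5.2, and in the cases modeled on it. A factor is written there as $\prod_{i\in\xi}w[c_i:c_{i+1}]$, where the cuts $c_i$ lie in a homogeneous set. This set need not be closed. At a limit index $i$, the product therefore omits the factor between $\sup_{j<i}c_j$ and $c_i$. The words $v_1,\dots,v_n$ of a graded product will stand for these omitted factors.
\end{remark}

\section{Types of Words}\label{sec:types}

In this section and the next, we fix two automata $\A$ and $\B$. We want to replace a word accepted by $\A$ and rejected by $\B$ with a graded word that has the same property. It is enough to preserve one path of $\A$ while creating no new behavior of $\B$. We first record this information in polynomial space.

Let $Q$ be the set of states of $\B$, and let $\mathcal P$ consist of $Q$ and of the limit sets of $\B$. Put
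\[
X=Q\times\mathcal P\times Q\times\{0,1\},\qquad N=|X|,\qquad m=|\mathcal P|\cdot|Q|.
\]
To a trace $(p,R,q)$ of $\B$ we associate the following binary relation on $X$:
\[
\rel{p,R,q}=\bigl\{\bigl((p,P,y,i),(q,P,y,i')\bigr)\;\bigm|\;R\subseteq P,\text{ and }i=i'\text{ or }(i<i'\text{ and }y\in R)\bigr\}.
\]
Relations are composed from left to right. We have $\rel{p,R,q}\rel{q,R',q'}=\rel{p,R\cup R',q'}$, and the composition is empty when the two middle states differ. Let $\beta(u)$ be the union of the relations associated with the traces of all paths of $\B$ on $u$. Then $\beta(uv)=\beta(u)\beta(v)$.

A relation \emph{leads from $p$ to $q$ within $P$ through $y$} if it contains $((p,P,y,0),(q,P,y,1))$. We omit ``through $y$'' when $y=q$. For $\beta(u)$, this says that some path on $u$ from $p$ to $q$ stays in $P$ and visits $y$. In particular, $\B$ accepts $u$ if and only if $\beta(u)$ leads from an initial state to a final state within $Q$.

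\begin{definition}
A \emph{type} is a pair $((p,R,q),e)$, where $R$ is a set of states of $\A$, $p,q\in R$, and $e$ is a relation on $X$. A non-empty word $u$ \emph{realizes} it if $\A$ has a path on $u$ with trace $(p,R,q)$ and $\beta(u)\subseteq e$. Types are ordered by $(\tau,e)\le(\tau,e')$ if $e\subseteq e'$. They have the partial product
\[
((p,R,q),e)\cdot((q,R',q'),e')=((p,R\cup R',q'),ee').
\]
\end{definition}

If $u$ realizes $s$ and $v$ realizes $t$, then $uv$ realizes $st$ whenever this product is defined. A word that realizes a type also realizes every larger type.

We now describe the types of graded products. Let $t=((p,R,p),e)$ be an idempotent type. A \emph{loop} of $e$ is a pair $(P,z)$, with $z\in P\in\mathcal P$, such that $e$ leads from $z$ to $z$ within $P$ through $y$ for every $y\in P$. The loop \emph{survives} a relation $r$ if $\B$ has a transition $P\to q$ such that $r$ leads from $q$ to $z$ within $P$. For a set $\Lambda$ of loops, put
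\[
e\langle\Lambda\rangle=e\cdot\bigcup\bigl\{\rel{z,P\cup\{q\},q}\;\bigm|\;(P,z)\in\Lambda\text{ and }P\to q\text{ is a transition of }\B\bigr\}.
\]
A \emph{continuation} of $t$ is a type $((q,R,p),r)$ such that $R\to q$ is a transition of $\A$ and $re=r$.

\begin{definition}\label{def:adm}
Let $s_1,\dots,s_n$ be continuations of $t$, with relations $r_1,\dots,r_n$, where $n\ge0$. Let $\Lambda_j$ be the set of loops of $e$ that survive each of $r_1,\dots,r_j$. The sequence $(t;s_1,\dots,s_n)$ is \emph{forward admissible}, of length $n$, if
\[
e\langle\Lambda_{j-1}\rangle\, r_j\subseteq e\quad\text{and}\quad\Lambda_j\ne\Lambda_{j-1}\qquad(1\le j\le n).
\]
Its \emph{limits} are the types $((p,R\cup\{q\},q),e\langle\Lambda_n\rangle)$ such that $R\to q$ is a transition of $\A$.
\end{definition}

There are at most $m$ loops, so $n\le m$. \emph{Backward admissible} sequences and their limits are defined by exchanging left and right. The next two lemmas have mirror versions, with the same proofs.

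\begin{lemma}\label{lem:sound}
Let $(t;s_1,\dots,s_n)$ be forward admissible. If $v_0$ realizes $t$ and $v_j$ realizes $s_j$ for $1\le j\le n$, then $[v_0,\dots,v_n]$ realizes every limit of the sequence.
\end{lemma}

\begin{proof}
We keep the notation of Definition~\ref{def:adm}. Concatenate the given paths of $\A$ on the blocks $v_{g(\alpha)}$. Each visits exactly $R$, so the left limit at every limit index is $R$. The definition of a continuation provides the transition into a block of limit index. Any transition $R\to q$ can be used at the end. This gives the required trace of $\A$.

For $\alpha<\gamma\le\omega_n$, let $W_{\alpha,\gamma}=\prod_{\alpha\le\xi<\gamma}v_{g(\xi)}$. We prove by induction on $\gamma$ that, for every non-limit $\alpha<\gamma$,
\[
\beta(W_{\alpha,\gamma})\subseteq
\begin{cases}
e&\text{if $\gamma$ is a successor,}\\
e\langle\Lambda_j\rangle&\text{if }\cf\gamma=\omega_j.
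\end{cases}
\]
The lemma is the case $\alpha=0$, $\gamma=\omega_n$.

Let $\gamma=\delta+1$. If $\delta$ is not a limit, the claim follows from $\beta(v_0)\subseteq e=ee$. If $\cf\delta=\omega_{j-1}$, it follows from $e\langle\Lambda_{j-1}\rangle r_j\subseteq e$.

Let $\cf\gamma=\omega_j$, and let $\pi$ be a path of $\B$ on $W_{\alpha,\gamma}$ that ends with the transition $P\to q$. Write $\pi_\xi$ for its state at the start of block $\xi$. Choose a state $z$ and an unbounded set $Z\subseteq\gamma$ of successor ordinals above $\alpha$ such that $\pi_\xi=z$ for $\xi\in Z$. After removing an initial part of $Z$, we may assume that $\pi$ stays in $P$ from block $\min Z$ on, except possibly at its last cut. Each $y\in P$ is visited between two indices $\xi<\xi'$ of $Z$, and $\beta(W_{\xi,\xi'})\subseteq e$. Hence $(P,z)$ is a loop of $e$.

Let $1\le i\le j$. For each $y\in P$, the indices of the blocks in which $\pi$ visits $y$ are unbounded in $\gamma$. By (O3) and (O1), these sets have a common accumulation point $\delta$ with $\min Z<\delta<\gamma$ and $\cf\delta=\omega_{i-1}$. The left limit of $\pi$ at the start of block $\delta$ is $P$, so $P\to\pi_\delta$ is a transition. For $\xi\in Z$ above $\delta+1$, the relation $\beta(v_iW_{\delta+1,\xi})\subseteq r_ie=r_i$ leads from $\pi_\delta$ to $z$ within $P$. So the loop survives $r_i$.

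Thus $(P,z)\in\Lambda_j$. Split $\pi$ at the start of block $\min Z$. The relation of the first part is contained in $e$, and the second part has trace $(z,P\cup\{q\},q)$. So the relation of $\pi$ is contained in $e\langle\Lambda_j\rangle$.
\end{proof}

A \emph{letter type} is a type $((p,\{p,q\},q),\beta(a))$, where $(p,a,q)$ is a transition of $\A$. We define sets of types $D_0\subseteq D_1\subseteq\cdots$, each closed upward and under products. The set $D_0$ is the least such set that contains the letter types. The set $D_{i+1}$ is the least such set that contains $D_i$ and the limits of all forward or backward admissible sequences whose members, including $t$, lie in $D_i$. Lemma~\ref{lem:sound} gives the following by induction.

\begin{corollary}\label{cor:sound}
Every type in $D_i$ is realized by a graded word of grade at most $m$ and depth at most $i$.
\end{corollary}

For each $i$ and each idempotent $t\in D_i$, we fix a forward admissible sequence $\sigma_i^+(t)$ that starts with $t$, has its members in $D_i$, and cannot be extended by a member of $D_i$. We do so by induction on $i$, in such a way that $\sigma_{i+1}^+(t)$ extends $\sigma_i^+(t)$ whenever $t\in D_i$. We fix backward sequences $\sigma_i^-(t)$ in the same way.

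Consider a word $w$ with a path $\rho$ of $\A$. For cuts $c<c'$, let $\tp(c,c')$ be the type formed by the trace of $\rho$ between $c$ and $c'$ and by the relation $\beta(w[c:c'])$. Then $\tp(c,c')\tp(c',c'')=\tp(c,c'')$. A non-empty set $H$ of cuts is \emph{$t$-homogeneous} if it is well-ordered, has no greatest element, and satisfies $\tp(c,c')=t$ for all $c<c'$ in $H$. In that case $t$ is idempotent. We do not assume that $H$ is closed.

\begin{lemma}\label{lem:complete}
Let $H$ be $t$-homogeneous. Assume that $\tp(c,c')\in D_i$ whenever $\min H\le c<c'<\sup H$. Then $\tp(\min H,\sup H)$ is greater than or equal to a limit of $\sigma_i^+(t)$.
\end{lemma}

\begin{proof}
Let $t=((p,R,p),e)$, and let $\Lambda$ be the last set of loops of $\sigma_i^+(t)$. Enumerate the closure of $H$ in increasing order as $(c_\alpha)_{\alpha\le\kappa}$. Then $\kappa$ is a limit ordinal, and $c_\alpha\in H$ whenever $\alpha$ is not a limit.

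For each limit $\lambda\le\kappa$, the left limit of $\rho$ at $c_\lambda$ is $R$, so $R\to\rho(c_\lambda)$ is a transition. In particular, the trace of $\rho$ between $c_0$ and $c_\kappa$ has the required form. Moreover, for each limit $\mu<\kappa$, the type $\tp(c_\mu,c_{\mu+2})$ is a continuation of $t$ and belongs to $D_i$. Let $r_\mu$ be its relation.

It remains to prove, by induction on the limit ordinal $\lambda\le\kappa$, that
\[
e\langle\Lambda\rangle\subseteq\beta(w[c_0:c_\lambda]).
\]
For each limit $\mu<\lambda$, the induction hypothesis gives $e\langle\Lambda\rangle r_\mu\subseteq\beta(w[c_0:c_{\mu+2}])=e$. Since $\sigma_i^+(t)$ cannot be extended, every loop in $\Lambda$ survives $r_\mu$.

Let $(P,z)\in\Lambda$ and let $P\to q$ be a transition of $\B$. We build a path on $w[c_1:c_\lambda]$. On each factor $w[c_\mu:c_{\mu+2}]$, where $\mu<\lambda$ is a limit, take a path within $P$ to $z$ from a state $q_\mu$ such that $P\to q_\mu$ is a transition. Every remaining block $w[c_\alpha:c_{\alpha+1}]$ has relation $e$. On these blocks, take paths from $z$ to $z$ within $P$, so that every state of $P$ is visited infinitely often along each $\omega$-sequence of consecutive blocks. Assign $q$ to $c_\lambda$.

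The left limit at $c_\mu$ is then $P$ for every limit $\mu\le\lambda$. We have therefore built a path, and its trace is $(z,P\cup\{q\},q)$. As $\beta(w[c_0:c_1])=e$, the inclusion follows.
\end{proof}

\section{Graded Words Characterize Rational Languages of Scattered Words}\label{sec:main}

We show that the types of all scattered words appear in $D_d$, for some $d$ that is polynomial in the sizes of $\A$ and $\B$.

\subsection{Two Results on Finite Colorings and Idempotents}

\begin{theorem}[Shelah {\cite[Theorem 1.1]{She75}}]\label{thm:shelah}
Let $\kappa$ be a limit ordinal, and let $f$ color the pairs $\alpha<\alpha'$ of $\kappa$ with finitely many colors. Assume that, for $\alpha<\alpha'<\alpha''$, the colors $f(\alpha,\alpha')$ and $f(\alpha',\alpha'')$ determine $f(\alpha,\alpha'')$. Then $f$ is constant on the pairs of some unbounded subset of $\kappa$.
\end{theorem}

Thus every non-empty set of cuts without a greatest element has a cofinal homogeneous subset.

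\begin{theorem}[Jecker \cite{Jec21}]\label{thm:jecker}
If $e_1,\dots,e_k$ are distinct binary relations on a set of size $N$, and $e_ie_j=e_{\max(i,j)}$ for all $i,j$, then $k\le(N^2+N+2)/2$.
\end{theorem}

For idempotent types, write $t\sqsubset s$ if $st=ts=t\ne s$. This is a strict partial order. Let $h(t)$ be the largest number of steps in a chain $t\sqsubset s\sqsubset s'\sqsubset\cdots$. Each step changes the relation or strictly decreases the set of states of $\A$. If $\A$ has $n_\A$ states, Theorem~\ref{thm:jecker} gives $h(t)\le n_\A+(N^2+N)/2$.

Let $\ell_i(t)=0$ if $t\notin D_i$. Otherwise, let $\ell_i(t)$ be one plus the sum of the lengths of $\sigma_i^+(t)$ and $\sigma_i^-(t)$. This number is non-decreasing in $i$ and is at most $2m+1$. Put
\[
\wt_i(t)=(2m+1)h(t)+\ell_i(t),\qquad d=(2m+1)\Bigl(n_\A+\frac{N^2+N}{2}+1\Bigr).
\]
Then $\wt_i(t)\le d$ for all $i$ and $t$.

\subsection{Application to Graded Words}

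Fix a scattered word $w$ with a path of $\A$. A pair of cuts $b<b'$ is \emph{forward $i$-critical} if $\tp(b,b')\notin D_i$, the cut $b'$ has no predecessor, and $\tp(x,y)\in D_i$ whenever $b\le x<y<b'$. Backward $i$-critical pairs are defined symmetrically.

\begin{lemma}\label{lem:critical}
If $\tp(c,c')\notin D_i$, then the interval $[c,c']$ contains an $i$-critical pair.
\end{lemma}

\begin{proof}
Call two cuts $x\le y$ of $[c,c']$ equivalent if $\tp(x',y')\in D_i$ whenever $x\le x'<y'\le y$. Since $D_i$ is closed under products, this defines an equivalence relation with convex classes. There are at least two classes.

If the supremum $b'$ of a class is not in the class, then $b'$ has no predecessor, and $\tp(b,b')\notin D_i$ for some $b$ in the class. This is a forward critical pair. The case of an infimum is symmetric.

Otherwise, every class is a closed interval. Two classes cannot be adjacent: their facing endpoints would be separated by a single letter, and letter types lie in $D_i$. So the classes form an infinite dense ordering. This is impossible, since the cuts of $w$ form a scattered ordering.
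\end{proof}

\begin{proposition}\label{prop:depth}
For all cuts $c<c'$ of $w$, we have $\tp(c,c')\in D_d$.
\end{proposition}

\begin{proof}
For an idempotent $t$, a \emph{$t$-square} is a triple of cuts $x^-<x<x^+$ with $\tp(x^-,x)=\tp(x,x^+)=t$. We prove the following claim by induction on $i$. It implies the proposition because weights are at most $d$.
\begin{quote}
If $\tp(c,c')\notin D_i$, then $[c,c']$ contains a $t$-square for some idempotent $t$ with $\wt_i(t)>i$.
\end{quote}
By Lemma~\ref{lem:critical} and by symmetry, it suffices to treat forward critical pairs.

Let $(b,b')$ be forward $0$-critical. Take a $t$-homogeneous set cofinal in $[b,b')$. Any three of its elements form a $t$-square. Moreover $t\in D_0$, so $\wt_0(t)\ge1$.

Now let $(b,b')$ be forward $(i+1)$-critical. Since $D_{i+1}$ is closed under products,
\begin{equation}\label{eq:tail}
\tp(x,b')\notin D_{i+1}\qquad\text{for all }x\in[b,b').
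\end{equation}
Every final segment of $[b,b')$ contains two cuts whose type is not in $D_i$. Otherwise, Lemma~\ref{lem:complete}, applied to a homogeneous set cofinal in that segment, would contradict~\eqref{eq:tail}. Apply the induction hypothesis to such pairs of cuts. As there are finitely many types, we find a single idempotent $s$ with $\wt_i(s)>i$ such that every final segment of $[b,b')$ contains an $s$-square.

Let $\kappa$ be the cofinality of $[b,b')$. Choose a cofinal sequence of $s$-squares $(x_\alpha^-,x_\alpha,x_\alpha^+)_{\alpha<\kappa}$ with $x_\alpha^+<x_{\alpha'}^-$ for $\alpha<\alpha'$. Take a cofinal $t$-homogeneous set $H$ among the middle cuts $x_\alpha$. Then $t\in D_{i+1}$, and $H$ contains a $t$-square. Also $t$ has the form $sus$ for some type $u$, so $st=ts=t$.

By Lemma~\ref{lem:complete}, $\tp(\min H,b')$ lies above a limit of $\sigma_{i+1}^+(t)$. If $\ell_{i+1}(t)=\ell_i(t)$, then $t\in D_i$ and this sequence equals $\sigma_i^+(t)$. Its limits then belong to $D_{i+1}$, contrary to~\eqref{eq:tail}. Hence $\ell_{i+1}(t)>\ell_i(t)$.

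If $t=s$, this gives $\wt_{i+1}(t)>\wt_i(s)$. If $t\ne s$, then $h(t)\ge h(s)+1$ and $\ell_{i+1}(t)\ge1$, which gives the same inequality because $\ell_i(s)\le2m+1$. In both cases $\wt_{i+1}(t)>i+1$.
\end{proof}

Call a type $((p,R,q),e)$ \emph{separating} if $p$ is initial in $\A$, $q$ is final in $\A$, and $e$ does not lead from an initial to a final state of $\B$ within $Q$. A word that realizes a separating type is accepted by $\A$ and rejected by $\B$.

\begin{theorem}\label{thm:main}
If some scattered word is accepted by $\A$ and rejected by $\B$, then so is some graded word of grade at most $m$ and depth at most $d$. In particular, two automata that accept the same graded words accept the same scattered words.
\end{theorem}

\begin{proof}
The empty word is graded, so let the given word be non-empty. Fix an accepting path of $\A$ on it. The type between the first and last cuts is separating, and it belongs to $D_d$ by Proposition~\ref{prop:depth}. Corollary~\ref{cor:sound} provides the graded word.
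\end{proof}

Thus the words of cardinality less than $\aleph_\omega$ characterize rational languages of scattered words. By Theorem~\ref{thm:lower}, $\aleph_\omega$ is the least cardinal with this property, over any alphabet with at least two letters.

\subsection{Deciding Equivalence}

\begin{theorem}\label{thm:pspace}
Inclusion and equivalence of automata, over the class of all scattered words, are PSPACE-complete.
\end{theorem}

\begin{proof}
Automata without limit transitions are nondeterministic finite automata, for which both problems are PSPACE-hard~\cite{MS72}. For the upper bound, it suffices to treat inclusion. The empty word is checked directly. By Proposition~\ref{prop:depth} and Corollary~\ref{cor:sound}, a non-empty counterexample exists if and only if $D_d$ contains a separating type.

Types have polynomial size. Their products and order, the admissibility of a sequence, and its limits are all computable in polynomial time. A type belongs to $D_i$ if and only if it lies above a finite product of factors of the following kinds: letter types and, if $i>0$, limits of admissible sequences with members in $D_{i-1}$.

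To verify that a type belongs to $D_i$, guess these factors one at a time and store only their running product. For a factor that is a limit, guess its sequence, check admissibility, and verify recursively, one after another, that its at most $m+1$ members belong to $D_{i-1}$. Each level of the recursion uses polynomial space, and there are at most $d+1$ levels. So non-inclusion is in nondeterministic polynomial space, which equals PSPACE by Savitch's theorem.
\end{proof}

\section{Arbitrary Linear Orderings}\label{sec:all}

We now drop scatteredness. Let $\Sigma=\{a,b\}$, and let $\all$ be the class of all words over $\Sigma$. It is accepted by a one-state automaton. An automaton is \emph{universal} if it accepts $\all$.

\subsection{An Automaton That Rejects Only Wild Words}

A \emph{dense factorization} in $w:J\to\Sigma$ is a partition of a non-empty convex subset of $J$ into non-empty convex \emph{pieces}, such that the ordering of the pieces is dense and has no endpoints. We regard each piece as a word.

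\begin{definition}
A word $w:J\to\Sigma$ is \emph{wild} if it has the following properties.
\begin{enumerate}
\item[(W1)] $J$ is dense and has at least two elements.
\item[(W2)] No position labeled $b$ is the supremum of a strictly increasing $\omega$-sequence of positions.
\item[(W3)] Every dense factorization has a piece equal to the one-letter word $a$.
\item[(W4)] Every dense factorization has a piece that neither begins nor ends with $a$.
\end{enumerate}
\end{definition}

A piece with no first and no last position meets the requirement in (W4).

\begin{proposition}\label{prop:U}
One can construct an automaton $\U$ that accepts exactly the words that are not wild.
\end{proposition}

\begin{proof}
For a language $L$ of non-empty words, let $\mathrm{Den}(L)$ be the class of products of words of $L$ along non-empty dense orderings without endpoints. The words that violate (W1), (W2), (W3) and (W4) form, respectively, the languages
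\begin{gather*}
\{\varepsilon\}\cup\Sigma\cup\all\Sigma\Sigma\all,\qquad (\all\Sigma)^\omega\, b\,\all,\\
\all\,\mathrm{Den}\bigl(\{b\}\cup\all\Sigma\all\Sigma\all\bigr)\,\all,\qquad
\all\,\mathrm{Den}\bigl(a\all\cup\all a\bigr)\,\all.
\end{gather*}
It suffices to show that $\mathrm{Den}$ preserves rationality. This operation is a variant of the shuffle of~\cite{BC06}, and we give a direct construction.

Take an automaton for $L$ with state set $Q_L$. By adding two fresh states, we may assume that it has a single initial state $i$ without incoming transitions and a single final state $o$ without outgoing transitions, and that neither belongs to a limit set. Add states $s,f,z$, and make $s$ the only initial state and $f$ the only final state. For every $P$ with $\{i,o\}\subseteq P\subseteq Q_L\cup\{z\}$, add the transitions
\[
s\to P,\quad o\to P,\quad z\to P,\qquad P\to i,\quad P\to z,\quad P\to f.
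\]
A word of $\mathrm{Den}(L)$ is accepted as follows. Use an accepting path of the old automaton on each piece, the states $s$ and $f$ at the two ends, and $z$ at all remaining cuts.

Conversely, take an accepting path, and let $K$ be the set of cuts with a state in $\{s,f,z,i,o\}$. The states $s$ and $f$ occur only at the ends. A cut is a limit of $K$ from the left exactly when it is entered by a new transition, that is, when its state is $i$, $z$ or $f$. Likewise, it is a limit of $K$ from the right exactly when its state is $s$, $o$ or $z$. So $K$ is closed, and every position lies between two consecutive elements of $K$. Two such elements carry $i$ and $o$, and enclose a word of $L$. Every cut with state $i$ starts such a piece. Since all new limit sets contain $i$, there is at least one piece, and each piece is a limit of pieces on both sides. Hence the word belongs to $\mathrm{Den}(L)$.
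\end{proof}

Both halves of the independence proof use trees. A \emph{node} is an element of $\Z^{<\omega_1}$, that is, a sequence of integers of countable length. A \emph{tree} is a set of nodes closed under initial segments. A \emph{branch} of a tree is an element of $\Z^{\omega_1}$ all of whose proper initial segments are in the tree.

A \emph{Cantor scheme} is a family of nodes $(s_\sigma)_{\sigma\in2^{<\omega}}$ in which $s_{\sigma0}$ and $s_{\sigma1}$ are incomparable extensions of $s_\sigma$. Its \emph{ends} are the nodes $s_f=\bigcup_ns_{f\res n}$ for $f\in2^\omega$. They are pairwise distinct, and their lengths are limit ordinals with a common countable bound.

\subsection{A Wild Word from $\diamondsuit^+$}

Jensen's principle $\diamondsuit^+$ asserts that there are countable families $(\mathcal F_\delta)_{\delta<\omega_1}$ with the following property: for every $Y\subseteq\omega_1$ there is a club $C$ of $\omega_1$ such that $Y\cap\delta$ and $C\cap\delta$ belong to $\mathcal F_\delta$ for all $\delta\in C$. It holds in Gödel's universe $\mathbf L$ and implies the continuum hypothesis (CH)~\cite{Kun80}.

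\begin{proposition}\label{prop:diamond}
If $\diamondsuit^+$ holds, then there is a wild word.
\end{proposition}

\begin{proof}
We build a tree in which every Cantor scheme has both an end that is a leaf and an end that is not. The leaves will give (W3), and the branches obtained from $\diamondsuit^+$ will give (W4).

\medskip\noindent\emph{Guessing.}
By CH, fix a bijection $s\mapsto\#s$ from the nodes to $\omega_1$. Fix also a pairing function on $\omega_1$. For $\delta<\omega_1$, let $M_\delta$ be a countable elementary submodel of $H(\omega_2)$ that contains these two maps, $\delta$ and $\mathcal F_\delta$ as elements. Then $\delta\subseteq M_\delta$ and $\mathcal F_\delta\subseteq M_\delta$. We have:
\begin{quote}
$(*)$ For every $F:\omega_1^2\to\omega_1$ and every club $D$, there is a club $C\subseteq D$ such that $F\res\delta^2$ and $C\cap\delta$ belong to $M_\delta$ for all $\delta\in C$.
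\end{quote}
Here $\delta^2$ is the Cartesian square. To see $(*)$, shrink $D$ so that its elements are closed under $F$ and under the coding given by the pairing function. Code $F$ and $D$ by one subset of $\omega_1$, apply $\diamondsuit^+$ to it, and intersect the resulting club with $D$.

Let $G=\bigcup_\delta(M_\delta\cap\Z^\delta)$. This set has countably many nodes of each length, so it contains only countably many ends of any Cantor scheme. Enumerate the Cantor schemes in order type $\omega_1$. For each in turn, pick two ends outside $G$ that were not picked before, and put the first into a set $E$. Then $E$ consists of nodes of limit length, $E\cap G=\emptyset$, and every Cantor scheme has an end in $E$ and an end outside $E$.

\medskip\noindent\emph{The word.}
Let $T$ be the tree of nodes that have no initial segment, proper or not, in $E$. A \emph{leaf} is an element of $E$ all of whose proper initial segments are in $T$. Let $J$ consist of the leaves and of the branches of $T$, ordered lexicographically. Label the leaves by $a$ and the branches by $b$.

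For $s\in T$, the \emph{cone} $J_s$ is the convex set of positions that extend $s$. It is non-empty, as one sees by appending zeros to $s$. All the nodes $s\cat n$ with $n\in\Z$ are in $T$, so $J_s$ has no first and no last element. If $x<y$ first differ at $\alpha$, then $J_{x\res(\alpha+1)}$ contains a position between them. This proves (W1). If $x$ is a branch, then countably many positions below $x$ all split from $x$ before some $\alpha<\omega_1$. The cone of $(x\res\alpha)\cat(x(\alpha)-1)$ separates them from $x$. This proves (W2).

\medskip\noindent\emph{Dense factorizations.}
Fix a dense factorization of a convex set $Y$. Let $S$ be the set of $s\in T$ such that $J_s$ is contained in $Y$ and meets at least two pieces.

If $x<y$ lie in different pieces, then the interval $(x,y)$ contains $J_s$ for some $s\in S$. Indeed, this interval is partitioned into cones $J_{u\cat n}$, where $u$ is an initial segment of $x$ or $y$, and $u\cat n$ is an initial segment of neither. These cones are ordered as a reverse well-ordered sum of subsets of $\Z$, followed by a well-ordered sum of such sets. This ordering is scattered. If each cone lay within one piece, then choosing a cone in each piece strictly between those of $x$ and $y$ would give an infinite dense subordering.

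For $s,s'\in S$, write $s\prec s'$ if there are $u,u'\in S$ such that $u,s',u'$ all extend $s$ and $J_u<J_{s'}<J_{u'}$. This relation is transitive. The cone of a node of $S$ meets infinitely many pieces. By the preceding paragraph, $S$ is therefore non-empty, and every $s\in S$ has two $\prec$-successors that are incomparable as sequences.

Let $(x_\alpha)_{\alpha<\lambda}$ be $\prec$-increasing, where $\lambda\le\omega_1$ is a limit ordinal, and let $x$ be its union. Then
\begin{equation}\label{eq:pieces}
\textstyle\bigcap_{\alpha<\lambda}J_{x_\alpha}\text{ is a union of pieces.}
\end{equation}
Indeed, suppose that a piece meets this intersection and is not contained in $J_{x_\alpha}$. It then contains one of the two cones that witness $x_\alpha\prec x_{\alpha+1}$, although this cone meets two pieces. Note that the intersection is $J_x$ if $x\in T$, and is $\{x\}$ if $x$ is a leaf or a branch.

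Build a Cantor scheme in $S$ with $s_\sigma\prec s_{\sigma0}$ and $s_\sigma\prec s_{\sigma1}$ for all $\sigma$. One of its ends is in $E$. This end is a leaf, and it forms a piece by~\eqref{eq:pieces}. This proves (W3).

\medskip\noindent\emph{Proof of \textup{(W4)}.}
Suppose that every piece begins or ends with $a$. Then no cone is a piece. So, in the situation of~\eqref{eq:pieces},
\begin{equation}\label{eq:closed}
\text{if $\lambda<\omega_1$ and $x\notin E$, then $x\in S$ and $x_\alpha\prec x$ for all $\alpha<\lambda$.}
\end{equation}
It follows by induction on $\gamma<\omega_1$ that every $s\in S$ has a $\prec$-successor of length at least $\gamma$. Only the limit case needs an argument. Take ordinals $\gamma_n$ increasing to $\gamma$. Build a $\prec$-increasing Cantor scheme above $s$ whose nodes at level $n$ have length at least $\gamma_n$. Then apply~\eqref{eq:closed} to an end outside $E$.

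Choose $F:\omega_1^2\to\omega_1$ such that, for $s\in S$, $F(\#s,\gamma)$ is the index of such a successor. Fix $x_0\in S$. Let $D$ be the club of ordinals $\delta>\#x_0$ such that, for all $\xi,\gamma<\delta$, the following are less than $\delta$: the value $F(\xi,\gamma)$, the length of the node of index $\xi$, and the index of every node in $M_\gamma$. Let $(\delta_\alpha)_{\alpha<\omega_1}$ enumerate the club $C\subseteq D$ given by $(*)$. Define
\[
\#x_{\alpha+1}=F(\#x_\alpha,\delta_\alpha),\qquad x_\lambda=\bigcup_{\alpha<\lambda}x_\alpha\quad\text{for limit }\lambda.
\]
We check by induction that this sequence is $\prec$-increasing in $S$ and that $\#x_\alpha<\delta_{\alpha+1}$. The successor step follows from the choice of $F$ and $D$.

Let $\lambda<\omega_1$ be a limit. For $\alpha<\lambda$, the length of $x_{\alpha+1}$ is at least $\delta_\alpha$ and less than $\delta_\lambda$. So $x_\lambda$ has length $\delta_\lambda$. The recursion that defines it uses only the map $\#$ and the parameters $\#x_0$, $F\res\delta_\lambda^2$ and $C\cap\delta_\lambda$, which all belong to $M_{\delta_\lambda}$. Hence $x_\lambda\in M_{\delta_\lambda}$. This gives $\#x_\lambda<\delta_{\lambda+1}$. It also gives $x_\lambda\in G$, so $x_\lambda\notin E$ and~\eqref{eq:closed} applies.

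The union of all the $x_\alpha$ is a branch. By~\eqref{eq:pieces}, it forms a piece equal to $b$, which contradicts our assumption.
\end{proof}

\subsection{A Model Without Wild Words}

Call a tree \emph{thin} if no Cantor scheme has all its ends in the tree. Consider the following statement.
\begin{quote}
(K) For every thin tree $T$ there is a map $k:T\to\Z$ such that every branch $x$ of $T$ satisfies $x(\alpha)=k(x\res\alpha)$ for some $\alpha<\omega_1$.
\end{quote}
In other words, all branches can be destroyed by deleting one child of each node.

\begin{lemma}\label{lem:forcing}
Over a model of ZFC and CH, adding $\aleph_2$ Cohen subsets of $\omega_1$ forces \textup{(K)}.
\end{lemma}

\begin{proof}
We present the forcing as the set of countable partial functions from $\omega_2\times\Z^{<\omega_1}$ to $\Z$. It is countably closed, so it adds no nodes, reals or Cantor schemes. By CH, it has the $\aleph_2$-chain condition and there are $\aleph_1$ nodes. Hence a thin tree $T$ of the extension belongs to an intermediate model $M$ generated by $\aleph_1$ coordinates. It is thin in $M$, and the remaining forcing is countably closed in $M$.

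Every branch of $T$ belongs to $M$, by Silver's argument. Suppose that a condition forces $\dot x$ to be a branch outside $M$. Every stronger condition then has two extensions that force incomparable initial segments of $\dot x$. So we can build in $M$ a Cantor scheme $(s_\sigma)$ and conditions $p_\sigma$, getting stronger as $\sigma$ grows, such that $p_\sigma$ forces $s_\sigma\subseteq\dot x$. For each $f\in2^\omega$, a common extension of the $p_{f\res n}$ forces $s_f\subseteq\dot x$, so $s_f\in T$. This contradicts thinness.

An unused coordinate gives a map $k:\Z^{<\omega_1}\to\Z$ that is generic over $M$. For each branch $x\in M$, the conditions that set $k(x\res\alpha)=x(\alpha)$ for some $\alpha$ are dense, since conditions are countable. So $k\res T$ is as required.
\end{proof}

\begin{proposition}\label{prop:nowild}
If \textup{(K)} holds, then there is no wild word.
\end{proposition}

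\begin{proof}
Let $w:J\to\Sigma$ satisfy (W1), (W2) and (W3). We build a thin tree of intervals and use (K) to obtain a factorization that violates (W4).

\medskip\noindent\emph{A consequence of \textup{(W3)}.}
Let $(Z_q)_{q\in\mathbb Q}$ be infinite convex subsets of $J$ with $Z_q<Z_{q'}$ for $q<q'$. For a real $x$, let $F_x$ be the set of positions that lie above $Z_q$ for all $q<x$ and below $Z_q$ for all $q>x$. The non-empty sets $F_x$ form a dense factorization, and $F_q\supseteq Z_q$ for rational $q$. Therefore
\begin{equation}\label{eq:point}
\text{for some irrational $x$, the set $F_x$ is a single position labeled $a$.}
\end{equation}
Call a position \emph{good} if it is labeled $a$, is the supremum of a strictly increasing $\omega$-sequence, and is the infimum of a strictly decreasing one. The position in~\eqref{eq:point} is good. By (W1), every infinite convex set contains a family $(Z_q)$, so the good positions are dense in $J$.

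\medskip\noindent\emph{A tree of intervals.}
We define convex sets $I_s$ by recursion on the length of the node $s$. We let $T$ be the tree of nodes $s$ for which $I_s$ is defined and infinite. Let $I_\emptyset$ be an open interval between two good positions.

Let $s\in T$. If $s$ has limit length, choose good positions $p_s<q_s$ in $I_s$. Otherwise, $I_s$ will be an open interval with good endpoints, and we call these $p_s$ and $q_s$. In both cases, choose an increasing sequence $(p_{s,n})_{n\in\Z}$ of good positions that is coinitial and cofinal in $(p_s,q_s)$. Put $I_{s\cat n}=(p_{s,n},p_{s,n+1})$.

If $s$ has limit length and all its proper initial segments are in $T$, let $I_s$ be the intersection of their sets. If $I_s$ is finite, then by (W1) it is empty or a single position. Such a position is the supremum of the left endpoints of the intervals $I_{s\res(\alpha+1)}$, which form a strictly increasing sequence of countable limit length. By (W2), it is labeled $a$.

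The tree $T$ is thin. Otherwise, take a Cantor scheme with all its ends in $T$, indexed so that $I_{s_{\sigma0}}<I_{s_{\sigma1}}$. The sets $I_{s_{\tau01}}$, for $\tau\in\{00,11\}^*$, are ordered like $\mathbb Q$. Use them as the family $(Z_q)$. An irrational $x$ determines a sequence $f\in\{00,11\}^\omega$: after $\tau$, append $00$ if the rational index of $I_{s_{\tau01}}$ is above $x$, and $11$ otherwise. Then $F_x$ contains the infinite set $I_{s_f}$. This contradicts~\eqref{eq:point}.

\medskip\noindent\emph{The factorization.}
Take $k$ as in (K). Let $S$ be the tree of those $s\in T$ such that $s(\alpha)\ne k(s\res\alpha)$ for all $\alpha$ less than the length of $s$. It has no branch. We take the following pieces.
\begin{enumerate}
\item[(i)] For $s\in S$: the closed interval $[p_{s,k(s)},p_{s,k(s)+1}]$, and the singletons $\{p_{s,n}\}$ with $n\notin\{k(s),k(s)+1\}$.
\item[(ii)] For $s\in S$ of limit length: the sets $\{p\in I_s\mid p\le p_s\}$ and $\{p\in I_s\mid p\ge q_s\}$.
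\item[(iii)] For $s$ of limit length with all proper initial segments in $S$: the set $I_s$, if it is a singleton.
\end{enumerate}
Every piece begins or ends with $a$. For $s\in S$, the set $I_s$ is partitioned into \emph{blocks}: its pieces of kinds (i) and (ii), and the intervals $I_{s\cat n}$ with $n\ne k(s)$. Follow a position of $I_\emptyset$ through these nested intervals. Since $S$ has no branch, the position falls into exactly one piece at some countable stage. So the pieces partition $I_\emptyset$.

It remains to check density. If $s\in S$ is not of limit length, then $I_s$ has no first and no last piece. This applies in particular to $I_\emptyset$. Given two pieces, there is a longest $s\in S$ such that $I_s$ contains both. Indeed, the nodes with this property form a chain, which is countable because $S$ has no branch, and which contains its union. The two pieces lie in different blocks of $I_s$. If these blocks are not adjacent, then some piece lies between them. If they are adjacent, then one of them is an interval $I_{s\cat n}$ with $s\cat n\in S$. It has no first and no last piece, so again some piece lies in between. The factorization is thus dense, and (W4) fails.
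\end{proof}

\begin{theorem}\label{thm:indep}
The automaton $\U$ is not universal in $\mathbf L$. It is universal after adding $\aleph_2$ Cohen subsets of $\omega_1$ to $\mathbf L$. Hence, if ZFC is consistent, the universality of $\U$ is independent of ZFC.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:U}, $\U$ is universal if and only if there is no wild word. The first statement follows from Proposition~\ref{prop:diamond}, and the second from Lemma~\ref{lem:forcing} and Proposition~\ref{prop:nowild}.
\end{proof}

\begin{corollary}\label{cor:noalgo}
Assume that ZFC is consistent, and consider automata over $\{a,b\}$ on all linear orderings.
\begin{enumerate}
\item No algorithm can be proved in ZFC to decide universality, inclusion or equivalence.
\item There is no definable sequence of words $(w_n)_{n<\omega}$ for which ZFC proves both that a given algorithm decides whether an automaton accepts $w_n$, and that automata agreeing on all $w_n$ are equivalent.
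\end{enumerate}
\end{corollary}

\begin{proof}
In either case, ZFC would prove the universality of $\U$ to be equivalent to an arithmetical sentence. Forcing does not change the truth of such sentences, so this contradicts Theorem~\ref{thm:indep}.
\end{proof}

\section{Conclusion and Further Work}

On scattered orderings, graded words play the role that ultimately periodic words play on $\omega$. The cardinality bound $\aleph_\omega$ is optimal, and equivalence is PSPACE-complete, as it is for finite words. On arbitrary linear orderings, a single instance of the equivalence problem already depends on the model of set theory.

Corollary~\ref{cor:noalgo} excludes algorithms that are provably correct in ZFC. It does not show that the set of universal automata is undecidable in any given model, and we leave this question open. It would be interesting to know whether this set is decidable under the axiom $\mathbf V=\mathbf L$, and whether it is undecidable in some forcing extension.

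\end{document}
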